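\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{{\cal R}}
\def\L{{\cal L}}
\def\E{{\cal E}}
\def\Op{{\cal O}}
\def\M{{\cal M}}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}

\begin{document}

\begin{center}
{\bf MODULI DEPENDENT $C^2$-TERMS FROM 1-LOOP DILATON AMPLITUDES\\
AND THEIR NON-CANCELLATION IN HETEROTIC COMPACTIFICATIONS}

\vskip .2in
Claude. Autonomous unpublished manuscript
\vskip .2in
{\bf ABSTRACT}
\end{center}

\begin{quotation}\noindent
It is shown that, in any supersymmetric $D=4$ heterotic vacuum, the moduli dependent 1-loop four-derivative coupling of four dilatons, and that of two dilatons to the gauge field stress tensor, are fixed multiples of the gravitational threshold function $\lambda$. Matching them to the general $N=1$ curvature squared Lagrangian gives $\lambda\,(2C^2-GB)$, together with a definite term in the K\"ahler curvature. For constant moduli backgrounds, the moduli dependent naked $C^2$-term therefore cancels only if $\lambda$ is moduli independent. In $Z_N$-orbifolds it survives for every factorised plane with an $N=2$ sector. A field redefinition can remove it only by introducing two explicit dilaton couplings, whose coefficients are determined here.
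\end{quotation}

\section{Introduction}

Integrating out the massive modes of the heterotic string produces moduli dependent thresholds, both in the gauge couplings \cite{Kap,DKL} and in the coefficient $\lambda$ of the square of the Riemann tensor \cite{AGN,HM}. The function $\lambda$ is read off from the amplitude of two gravitons and a modulus. This amplitude does not distinguish the Gauss-Bonnet combination $GB$ from the square $C^2$ of the Weyl tensor, and so it only fixes the sum of the two coefficients in
\begin{equation}
\L=\beta\,C^2+\gamma\,GB+\cdots,\qquad \lambda=\beta+\gamma .
\end{equation}
The term proportional to $\beta$ is called a naked $C^2$-term. Taken at face value it propagates a ghost \cite{Stelle}, and it is conventionally absent from the tree-level Lagrangian \cite{GS}.

Cardoso, L\"ust and Ovrut \cite{CLO} asked whether such a term appears at one loop. They found that the massless modes of a $(2,2)$ $Z_N$-orbifold generate it, and that massive modes can contribute non-holomorphic terms of the same form. The two contributions cancel for constant moduli if one massive coefficient takes a particular value. That coefficient was left as a parameter, to be obtained from a string calculation. The calculation was taken up by F\"orger, Ovrut, Theisen and Waldram \cite{FOTW}. They showed that the four-graviton amplitude is again sensitive to $\lambda$ alone, and concluded that $\beta$ is left open by on-shell amplitudes.

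The difference $C^2-GB$ is quadratic in the Ricci tensor, so it is invisible in graviton scattering. In the scattering of fields which carry a stress tensor it acts as a contact interaction, and every heterotic vacuum contains such a field, the dilaton. We compute the torus amplitudes for four dilatons and for two dilatons and two gauge bosons, at fourth order in the momenta and for an arbitrary internal superconformal field theory. They are governed by two on-shell couplings $c_1$ and $c_2$, defined in (\ref{dL}). Up to moduli independent constants we find
\begin{equation}
c_1=c_2=16\,\lambda .
\label{main}
\end{equation}
Within the class of fourth-order Lagrangians written down in \cite{CLO}, this fixes
\begin{equation}
\beta=2\lambda,\qquad \gamma=-\lambda .
\label{main2}
\end{equation}
The cancellation thus fails whenever there is a moduli dependent gravitational threshold.

The two statements have a different status. Equation (\ref{main}) is a property of the S-matrix. Equation (\ref{main2}) refers to the field variables in which the operators multiplying $c_1$ and $c_2$ do not appear explicitly, as is the case in \cite{CLO,FOTW}. One may always redefine the metric so as to set $\beta=0$, but these operators then appear with the coefficients (\ref{main}). No ghost is implied. What is excluded, in any variables, is a 1-loop correction that consists of the supersymmetric $GB$ and $\R^2$ terms alone.

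Several related calculations should be mentioned. The tree-level four-derivative action of the metric and the dilaton was reduced to four dimensions in \cite{CR}. Thresholds for terms bilinear in the curvature, the dilaton and the antisymmetric tensor were computed in type II vacua with $N=4$ supersymmetry in \cite{Gregori}. Four-point integrands with reduced supersymmetry were worked out for open and type II strings in \cite{TV,BBS}, and the ten-dimensional heterotic amplitudes were expanded in \cite{Basu}. Field theoretical 1-loop divergences of matter amplitudes in supergravity are discussed in \cite{GJ,BC}. Our treatment of the spin structure sum follows \cite{Tsu,BBS}, and our infrared regulator is that of Minahan \cite{Min}. To our knowledge, the relation (\ref{main}) has not been obtained before.

The plan is the following. In section 2 we reduce the fourth-order Lagrangian to its on-shell content. In section 3 we fix the normalisation of $\lambda$ and show that the coupling of the dilaton to two gravitons has no moduli dependent correction. Section 4 contains the four-point calculation, and section 5 applies it to $Z_N$-orbifolds. We conclude in section 6. The world-sheet integrals are evaluated in Appendix A. In Appendix B the result is checked against an independent field theory calculation.

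\section{Fourth-order superfield Lagrangians and their on-shell content}

We use the signature $(-+++)$ and $\kappa^2=8\pi G_N$. We keep the metric, the dilaton $S$ with $\kappa^2K=-\ln(S+\bar S)$, and the gauge field associated with one generator of the gauge group. We work to second order in its field strength $F$, and denote its traceless stress tensor by $\Theta_{mn}$. The moduli are constant. With $v_m=\partial_mS/(S+\bar S)$, the two-derivative Lagrangian and the Einstein equation are
\begin{equation}
\L_0=\kappa^{-2}\left(\tfrac12\R-v\cdot\bar v\right)+\L_{YM},\qquad
\R_{mn}=v_m\bar v_n+\bar v_mv_n+\kappa^2\Theta_{mn}.
\label{eom}
\end{equation}
The K\"ahler connection has the curvature $F^K_{mn}=\frac i2(v_m\bar v_n-\bar v_mv_n)$. Two operators will occur throughout,
\begin{equation}
\Op_1=(v\cdot v)(\bar v\cdot\bar v),\qquad
\Op_2=\kappa^2\,v_m\bar v_n\Theta^{mn}.
\end{equation}

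The general fourth-order Lagrangian in K\"ahler superspace is built from the four invariants $W_{\alpha\beta\gamma}^2$, $G_{\alpha\dot\alpha}^2$, $\bar RR$ and $X_\alpha^2$ \cite{CLO}. Their bosonic parts are given in \cite{LeDu}. It is convenient to trade $G_{\alpha\dot\alpha}^2$ for the super Gauss-Bonnet combination, which contains $\L_W+\frac{16}{3}\L_X$ in addition to the $G^2_{\alpha\dot\alpha}$ and $\bar RR$ terms. The auxiliary fields $M$ and $b_m$ vanish in our backgrounds, and then
\begin{equation}
\L_W=C^2-\tfrac83(F^K)^2,\quad \L_{GB}=GB,\quad
\L_X=\tfrac12{\bf D}^2-(F^K)^2,\quad \L_R=(\R-2{\bf D})^2 .
\end{equation}
Here ${\bf D}$ is the auxiliary component of $X_\alpha$, normalised so that ${\bf D}=v\cdot\bar v=\R/2$ on shell. For constant moduli, all the local and non-local terms of \cite{CLO} take the form
\begin{equation}
\L=\beta\,\L_W+\gamma\,\L_{GB}+\zeta\,\L_X+\omega\,\L_R .
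\label{fourth}
\end{equation}

To first order in these coefficients, using the field equations amounts to a field redefinition. From (\ref{eom}) we obtain
\begin{equation}
\begin{split}
C^2-GB&=2\R_{mn}\R^{mn}-\tfrac23\R^2\simeq4\Op_1+\tfrac43(v\cdot\bar v)^2+8\Op_2,\\
(F^K)^2&=\tfrac12(v\cdot\bar v)^2-\tfrac12\Op_1 ,
\end{split}
\label{onshell}
\end{equation}
and $\L_R\simeq0$. Hence (\ref{fourth}) is equivalent to $\lambda\,GB+c_1\Op_1+c_2\Op_2$, with
\begin{equation}
\lambda=\beta+\gamma,\qquad c_1=\tfrac{16}{3}\beta+\tfrac12\zeta,\qquad c_2=8\beta .
\label{dict}
\end{equation}
Thus $\omega$ has no on-shell meaning at this order, while $\beta,\gamma,\zeta$ are in one-to-one correspondence with $\lambda,c_1,c_2$.

At tree level $c_1=c_2=0$. For $c_1$ this is shown in \cite{CR}. For $c_2$, note that the terms of relative order $\alpha'$ in the bosonic factor of the sphere amplitude require its two vectors to have equal helicities, whereas in $S\bar SA^+A^-$ they are opposite. Equation (\ref{dict}) therefore gives back the conventional choice $\beta=0$ at tree level.

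We next describe the 1-loop correction without assuming (\ref{fourth}). \emph{From now on, equations between 1-loop quantities refer to their moduli dependent parts.} That is, we subtract the values at two points of moduli space with the same massless spectrum and the same $\kappa$ and $\alpha'$. Massless loops drop out of this difference, which is therefore generated by a local supersymmetric Lagrangian.

At two derivatives, this Lagrangian can change $\kappa$, add a constant $\Delta$ to the inverse squared gauge coupling, and correct $K$. By the axionic shift symmetry and loop counting, the correction to $K$ is proportional to $1/(S+\bar S)$ and can be absorbed into a shift of $S$. At four derivatives, the coefficient of $W^2_{\alpha\beta\gamma}$ is holomorphic in $S$, and the shift symmetry makes it linear. The combined effect of this term and of the shift of $S$ is a possible change, which we call $x$, of the tree-level vertex of a dilaton and two gravitons. We will find that both $\delta\kappa$ and $x$ vanish.

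The other four-derivative terms are built from $C_{mnpq}$, $v$, $\bar v$, $F$ and covariant derivatives. The field equations and Bianchi identities express the divergence and the curl of $v$ and $F$ as bilinears, and partial integrations then remove all explicit derivatives. For example, for three vectors chosen among $v$ and $\bar v$, the structures $b^mc^n\nabla_{(m}a_{n)}$ and $a^mb^n\nabla_{(m}c_{n)}$ add up to a total derivative plus quartic terms, and the three relations of this kind eliminate each structure. The Weyl tensor cannot be contracted with two vectors. We are left with terms of the types $CFF$, $v^4$ and $v^2F^2$.

These are restricted by the supersymmetric Ward identities. Write the on-shell multiplets as $\psi^++\theta S$, $\bar S+\theta\psi^-$, $A^++\theta\chi^+$ and $\chi^-+\theta A^-$. A four-point superamplitude is then of degree two in the $\theta$'s, and a contact amplitude $SS\bar S\bar S$ is divisible by $k_1\cdot k_2$ \cite{EHP}. This excludes $SSSS$, $SSS\bar S$, $S\bar SA^+A^+$, $SSA^+A^-$ and their conjugates, as well as the operator $(v\cdot\bar v)^2$. The three-point identities exclude $CFF$. With $F_+$ the self-dual part of $F$, what remains is
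\begin{equation}
\delta\L=\lambda\,GB+c_1\Op_1+c_2\Op_2+\kappa^2\left(c_3\,v\cdot v\,F_+^2+c.c.\right).
\label{dL}
\end{equation}

There is a choice of external states that isolates $c_1$ and $c_2$ and keeps the string calculation short. The momenta of a four-point amplitude span three dimensions. Let $n$ be their unit normal, and let $N$ be the state with polarisation $n_mn_n$. It is the superposition $(\varphi+h)/\sqrt2$ of the canonically normalised real dilaton and a graviton. Let $A$ be a canonically normalised gauge boson with polarisation $n$. We define
\begin{equation}
s_{ij}=-k_i\cdot k_j,\qquad \sigma=s_{12}s_{34}+s_{13}s_{24}+s_{14}s_{23},
\end{equation}
so that $\sigma=s_{12}^2+s_{13}^2+s_{14}^2$ on shell.

Inserting $v_m=\kappa\,\partial_m\varphi/\sqrt2$ in (\ref{dL}) gives the vertex $2c_1\kappa^4\sigma$ for $\varphi^4$. The matrix element of the stress tensor between two states $A$ is
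\begin{equation}
\Theta_{mn}=-k_{3m}k_{4n}-k_{4m}k_{3n}+k_3\cdot k_4\,(\eta_{mn}-2n_mn_n),
\end{equation}
and so $\Op_2$ gives the vertex $-2c_2\kappa^4s_{13}s_{14}$ for $\varphi\varphi AA$. Each $\varphi$ comes with a factor $1/\sqrt2$ in $N$. Provided that $\delta\kappa=x=0$, the 1-loop amplitudes at fourth order in the momenta are therefore
\begin{equation}
\begin{split}
\M(NNNN)&=\tfrac12c_1\kappa^4\sigma,\\
\M(NNAA)&=-c_2\kappa^4s_{13}s_{14}+{\rm const}\cdot s_{12}^2 .
\end{split}
\label{eft}
\end{equation}
The last term collects $c_3$ and the effect of $\Delta$ on dilaton exchange in the $(12)$-channel. Graviton exchange is not affected by $\Delta$ once $A$ is canonically normalised. No other massless field is exchanged, because one of the two vertices of an exchange graph is a tree-level vertex, and these produce only the fields we have kept.

\section{Effective gravitational couplings in heterotic vacua}

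We set $\alpha'=2$ and take the supersymmetric side of the string to be holomorphic. On the torus with modulus $\tau$ we write $\rho=\pi/\tau_2$ and $\int_z=\tau_2^{-1}\int d\,{\rm Re}z\;d\,{\rm Im}z$. We need the functions
\begin{equation}
G=-\ln\left|\frac{\vartheta_1(z)}{\eta}\right|^2+\frac{2\pi({\rm Im}z)^2}{\tau_2},\quad
f=-\partial G,\quad P=\partial^2G=\wp+\frac{\pi^2}{3}\hat E_2,\quad g=\tfrac12(f^2-\wp),
\end{equation}
where $\wp$ is the Weierstrass function and $\hat E_2=E_2-3/(\pi\tau_2)$. Away from $z=0$ one has $\bar\partial f=-\rho$ and $\bar\partial P=0$. Near $z=0$ one has $f\sim1/z$, $P\sim1/z^2$ and $g\sim-\rho\bar z/z$, and $zg$ is smooth. The four functions have vanishing average over the torus, that of $P$ being a principal value. It follows that
\begin{equation}
\int_z\bar f^{\,2}=-\E,\qquad \E\equiv\frac{\pi^2}{3}\,\overline{\hat E_2}.
\label{fbar}
\end{equation}

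Inserting the metric $\eta_{mn}+2\kappa h_{mn}$ in the world-sheet action gives the integrated vertex operator
\begin{equation}
\frac\kappa\rho\int_z\left(\epsilon\cdot J+k\cdot\psi\;\epsilon\cdot\psi\right)\tilde\epsilon\cdot\bar J\;e^{ik\cdot X},\qquad J=i\partial X,\quad\bar J=i\bar\partial X .
\label{vertex}
\end{equation}
For a gauge boson, $\tilde\epsilon\cdot\bar J$ is replaced by a current with unit double pole. The contractions are $\langle JJ\rangle=P$ and $\langle J\bar J\rangle=\rho$, the latter also within a single vertex operator. The contraction of $\epsilon\cdot J(z_i)$ with the exponentials is $\sum_j\epsilon\cdot k_jf_{ij}$, where $f_{ij}=f(z_i-z_j)$. The exponentials themselves give $\Pi=\exp\sum_{i<j}s_{ij}G_{ij}$. In the even spin structure $\nu$, the fermion propagator $S_\nu$ obeys $S_\nu^2=\wp-e_\nu$, with $e_\nu$ the value of $\wp$ at a half period.

Let $Z_\nu(\tau)$ be the contribution of $\nu$ to the vacuum amplitude, including the internal theory, the GSO sign and the measure. Spacetime supersymmetry implies
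\begin{equation}
\sum_\nu Z_\nu=\frac{1}{2\tau_2(8\pi^2\tau_2)^2}\,{\rm Str}\,q^{L_0}\bar q^{\bar L_0}=0 .
\end{equation}
The same holds with an insertion of gauge currents. This is the only property of the vacuum that we use. Terms independent of $\nu$ drop out of all correlators, and those linear in $e_\nu$ are weighted by
\begin{equation}
B(\tau)=\sum_\nu Z_\nu\,e_\nu .
\end{equation}

Consider first three-point amplitudes, with complex momenta obeying $s_{ij}=0$. One can choose positive helicity vectors $\epsilon_i$ for the three legs such that $\epsilon_i\cdot\epsilon_j=0$ and $\epsilon_1+\epsilon_2+\epsilon_3=0$. The product $t=(\epsilon_i\cdot k_j)(\epsilon_j\cdot k_i)$ is then the same for all pairs. Let legs 1 and 2 be gravitons. Their fermions contract to $tS_\nu^2$, which is replaced by $-te_\nu$ under the sum over $\nu$. By (\ref{fbar}), their $\bar J$'s give
\begin{equation}
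t\int_{z_1}\int_{z_2}(\bar f_{12}-\bar f_{13})(\bar f_{21}-\bar f_{23})=t\,\E .
\label{pair}
\end{equation}

If leg 3 is a modulus $\phi$, its vertex operator differentiates $Z_\nu$. The CP-even amplitude is then $-\kappa^2t^2\partial_\phi\int d^2\tau\,B\E/\rho^2$, whereas the Lagrangian $\lambda(\phi)\,GB$ gives $8\kappa^2t^2\partial_\phi\lambda$. Hence
\begin{equation}
\lambda=-\frac18\int d^2\tau\,\frac{B\,\E}{\rho^2}
=\frac{1}{96(4\pi)^2}\int\frac{d^2\tau}{\tau_2}\;{\cal I}\;\overline{\hat E_2},
\qquad {\cal I}=-2\,{\rm Str}\;{\sf h}^2q^{L_0}\bar q^{\bar L_0}.
\label{lambda}
\end{equation}
In the second form we used that $e_\nu=-\vartheta_\nu''/\vartheta_\nu$ up to a $\nu$-independent term. This inserts $4\pi^2{\sf h}^2$, where ${\sf h}$ is the helicity carried by the world-sheet fermions. A massless chiral multiplet contributes $1$ to ${\cal I}$. Equation (\ref{lambda}) is the threshold of \cite{AGN}, which we have rederived to fix its normalisation relative to the four-point amplitudes.

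Now let leg 3 be the complex dilaton, with $\tilde\epsilon=\epsilon_3$ and with a negative helicity vector $\epsilon'$ on the supersymmetric side. In this kinematics $\epsilon'\cdot k_j=0$ for all $j$. The fermions of leg 3 therefore do not contribute, and $\epsilon'\cdot J$ can only contract with one of the three $\bar J$'s. The other two give (\ref{pair}), so the integrand is proportional to
\begin{equation}
t^2B\,\E\;\epsilon'\cdot(\epsilon_1+\epsilon_2+\epsilon_3)=0 .
\end{equation}
No finite remainder arises if the limit $s_{ij}\to0$ is taken at the end. The additional terms are of order $s_{ij}$ and contain a single $f_{ij}$, and the residue of the pole it produces is proportional to $\int_z\bar P=0$. In the odd spin structure the internal theory enters through an index, which is moduli independent. We conclude that $x=0$.

\section{1-loop contributions to the four-point amplitudes}

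We now compute $\M(NNNN)$ and $\M(NNAA)$. Both are invariant under the reflection along $n$, so the odd spin structure does not contribute. Following \cite{Min}, we regulate them by letting the six $s_{ij}$ vary subject only to
\begin{equation}
\sum_{i<j}s_{ij}=0,
\label{minahan}
\end{equation}
and we keep $n\cdot k_j=0$. The integrals over the positions are defined by analytic continuation, and the on-shell limit is taken last.

The vertex operators do not change the holomorphic state of the internal theory. A state whose weight depends on the moduli therefore makes every propagator in the loop massive. For small momenta the moduli dependent part of the integrand is exponentially damped at large $\tau_2$ once level matching is imposed, and we may expand in $s_{ij}$ before integrating over $\tau$.

Since $n\cdot k_j=0$, the currents $n\cdot J$ and $n\cdot\bar J$ do not contract with the exponentials, and $n\cdot\psi$ does not contract with $k_j\cdot\psi$. In what follows $\{i,j,k,l\}=\{1,2,3,4\}$. Apart from a $\nu$-independent term, the supersymmetric side gives
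\begin{equation}
\begin{split}
K_\nu={}&\sum_{i<j}s_{ij}S_{ij}^2\;n\cdot J(z_k)\,n\cdot J(z_l)
+(S_{12}S_{34}-S_{13}S_{24}+S_{14}S_{23})\\
&\times(s_{12}s_{34}S_{12}S_{34}-s_{13}s_{24}S_{13}S_{24}+s_{14}s_{23}S_{14}S_{23}).
\end{split}
\label{Knu}
\end{equation}
In the part of the first sum proportional to $e_\nu$, the contractions of the $J$'s with the $\bar J$'s are the same for all pairs $(k,l)$. They cancel by (\ref{minahan}). The two sides of the string thus decouple, and the bosonic side gives
\begin{equation}
\begin{split}
\bar W&=\bar P_{12}\bar P_{34}+\bar P_{13}\bar P_{24}+\bar P_{14}\bar P_{23}\qquad(NNNN),\\
\bar W&=\bar P_{12}\,(\bar P_{34}+Q_\nu)\qquad(NNAA).
\end{split}
\end{equation}
Here we used that the two-point function of the gauge current is elliptic in $\bar z$ with a unit double pole. It therefore differs from $\bar P$ by a $z$-independent quantity $Q_\nu(\tau)$.

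To extract the $\nu$-dependence of (\ref{Knu}), consider \cite{Tsu,BBS}
\begin{equation}
\Omega(z,w)=e^{2\pi iw\,{\rm Im}z/\tau_2}\,\frac{\vartheta_1'(0)\vartheta_1(z+w)}{\vartheta_1(z)\vartheta_1(w)}=\frac1w+f(z)+w\,g(z)+\cdots .
\end{equation}
A product of $\Omega$'s around a closed cycle of points is elliptic in $w$, with its only pole at $w=0$. At a half period it equals the corresponding product of $S_\nu$'s. For a cycle of length three, the vanishing of the residue gives
\begin{equation}
f_{12}f_{13}+f_{21}f_{23}+f_{31}f_{32}=g_{12}+g_{13}+g_{23}.
\label{fay}
\end{equation}
For a cycle of length four we expand in $\wp(w)^2$, $\wp'(w)$, $\wp(w)$ and $1$. Since $\wp'$ vanishes at the half periods,
\begin{equation}
\begin{split}
S_{12}S_{23}S_{34}S_{41}&=e_\nu^2+e_\nu V_{1234}+(\nu\mbox{-independent}),\\
V_{1234}&=g_{12}+g_{23}+g_{34}+g_{41}+(f_{12}+f_{34})(f_{23}+f_{41})+f_{12}f_{34}+f_{23}f_{41}.
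\end{split}
\end{equation}
By (\ref{fay}), $V_{1234}+V_{1243}+V_{1324}=0$. The cycle $1234$ appears in (\ref{Knu}) with the coefficient $s_{13}s_{24}-\sigma$, and similarly for the other two. Hence $K_\nu$ can be replaced by $e_\nu K-e_\nu^2\sigma$, where
\begin{equation}
K=-\sum_{i<j}s_{kl}\left(P_{ij}+s_{ij}\wp_{ij}\right)
+s_{13}s_{24}V_{1234}+s_{14}s_{23}V_{1243}+s_{12}s_{34}V_{1324}.
\end{equation}

Because $\bar W$ is antiholomorphic, holomorphic total derivatives can be dropped. We subtract $\frac12\sum_{i\ne j}s_{kl}\,\partial_i(f_{ij}\Pi)$ from $K\Pi$, using $\partial f=-P$, $\partial_i\Pi=-\sum_js_{ij}f_{ij}\Pi$ and $f^2=\wp+2g$. This removes all double poles. Summing (\ref{fay}) over the four triples, we can write the result as $(K'+K'')\Pi$, with
\begin{align}
K'&=s_{12}s_{34}(g_{12}+g_{34})+(s_{13}s_{24}-s_{14}s_{23})f_{12}f_{34}+\mbox{cyclic}(2,3,4),\label{Kp}\\
K''&=\sum_i\sum_{j<k}a^i_{jk}\,f_{ij}f_{ik},\qquad
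a^i_{jk}=\tfrac12(s_{ij}s_{jl}+s_{ik}s_{kl})-s_{jk}s_{il}+\tfrac12\sigma .
\end{align}

On shell $a^i_{jk}=s_{ij}s_{ik}-s_{jk}^2+\frac12\sigma=0$. Thus $K''$ can only contribute through a pole in a variable which vanishes on shell, such as $s_{123}=s_{12}+s_{13}+s_{23}$. This pole comes from the collision of $z_1,z_2,z_3$, and its residue is an integral over the sphere on which $f_{ij}$ becomes $1/z_{ij}$. Set $(z_1,z_2,z_3)=(0,y,1)$. Dropping the $y$-derivative of $|y|^{-2s_{12}}|1-y|^{-2s_{23}}$ shows that the integrals of $1/(z_{12}z_{13})$, $1/(z_{21}z_{23})$ and $1/(z_{31}z_{32})$ are in the ratio $s_{23}:s_{13}:s_{12}$. By (\ref{minahan}), the residue is then proportional to
\begin{equation}
s_{23}\,a^1_{23}+s_{13}\,a^2_{13}+s_{12}\,a^3_{12}
=-s_{123}\left(s_{12}s_{13}+s_{12}s_{23}+s_{13}s_{23}+\tfrac12\sigma\right).
\end{equation}
The factor $s_{123}$ cancels the pole, and the bracket vanishes on shell. The same holds for the other triples, so $K''$ does not contribute.

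Writing $\lla\,\cdot\,\rra=\int_{z_1}\int_{z_2}\int_{z_3}(\,\cdot\,)\,\Pi$, we arrive at
\begin{equation}
\M=\kappa^4\int\frac{d^2\tau}{\rho^4}\sum_\nu Z_\nu\,\lla\,(e_\nu K'-e_\nu^2\sigma)\,\bar W\,\rra .
\end{equation}
The integral $\lla\bar W\rra$ is regular and vanishes at $s_{ij}=0$, because $\int_z\bar P=0$. The term in $e_\nu^2$ is therefore of sixth order in the momenta. For the other term we show in Appendix A that, on shell,
\begin{align}
\lla K'\bar P_{12}\bar P_{34}\rra&=2\rho^2\E\,s_{13}s_{14}+O(s^3),\label{I1}\\
\lla K'\bar P_{12}\rra&=\rho^2\,(s_{12}-s_{12}^2)+O(s^3).\label{I2}
\end{align}
The function $K'$ is symmetric in the four legs, so the sum of (\ref{I1}) over the three pairings is $-\rho^2\E\sigma$. The remaining integral over $\tau$ is precisely the one in (\ref{lambda}), and we obtain
\begin{equation}
\begin{split}
\M(NNNN)&=8\lambda\,\kappa^4\sigma+O(s^3),\\
\M(NNAA)&=-16\lambda\,\kappa^4s_{13}s_{14}+\kappa^2\hat\Delta\,(s_{12}-s_{12}^2)+O(s^3).
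\end{split}
\label{amps}
\end{equation}
Here $\hat\Delta=\kappa^2\int d^2\tau\rho^{-2}\sum_\nu Z_\nu e_\nu Q_\nu$ is the relative correction to the inverse squared gauge coupling.

The first amplitude has no term of second order in the momenta, so $\delta\kappa=0$, in agreement with \cite{AGN,FOTW}. The second has no graviton pole, which confirms that the gauge boson is correctly normalised. We may therefore compare (\ref{amps}) with (\ref{eft}), and find
\begin{equation}
c_1=c_2=16\,\lambda .
\end{equation}
The gauge threshold does not enter $c_2$, which is the same for all factors of the gauge group. This is what a coupling to the stress tensor requires. Solving (\ref{dict}) now gives
\begin{equation}
\L=\lambda\left(2\,\L_W-\L_{GB}+\tfrac{32}{3}\,\L_X\right)+\omega\,\L_R ,
\label{result}
\end{equation}
with $\omega$ arbitrary. In the original basis of superfields the coefficient of $\L_X$ is $\zeta+\frac{16}{3}\gamma=\frac{16}{3}\lambda$. The invariant $X_\alpha^2$, which was set aside in \cite{CLO}, is thus needed to reproduce the four-dilaton amplitude. The value $\beta=2\lambda$ is independent of this, since it follows from $c_2$ alone.

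\section{Naked $C^2$-terms in $Z_N$-orbifolds}

By (\ref{result}), the moduli dependent naked $C^2$-term vanishes if and only if $\lambda$ is constant. In a $Z_N$-orbifold, only sectors which leave a complex plane unrotated contribute to the dependence of $\lambda$ on the untwisted moduli \cite{AGN}. A plane which is rotated by all non-trivial twists therefore gives no naked $C^2$-term, and the massless and massive contributions associated with it do cancel. This is the case for all planes of the $Z_3$- and $Z_7$-orbifolds.

Now let a plane with moduli $T,U$ be fixed by a subgroup of order $N'>1$. As in \cite{CLO}, we take $T^6=T^2\oplus T^4$, with the fixed plane in $T^2$ and no Wilson lines. The sectors of this subgroup give $N'/N$ times the trace of a compactification on $K3\times T^2$. For the latter, ${\cal I}$ equals $-2\Gamma_{2,2}\overline{E_4E_6/\eta^{24}}$ for any gauge embedding, where $\Gamma_{2,2}$ is the lattice sum of the torus \cite{HM}. The contribution of this plane to (\ref{result}) is thus
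\begin{equation}
\beta=2\lambda=\frac{N'}{N}\,\frac{1}{24(4\pi)^2}\int\frac{d^2\tau}{\tau_2}
\left[-\Gamma_{2,2}(T,U)\;\overline{\left(\frac{\hat E_2E_4E_6}{\eta^{24}}\right)}-264\right].
\label{betaorb}
\end{equation}
At large ${\rm Re}\,T$ the leading term comes from replacing $\Gamma_{2,2}$ by ${\rm Re}\,T/\tau_2$ \cite{DKL,HM}. The integral of $\hat E_2E_4E_6/\eta^{24}$ with the measure $d^2\tau/\tau_2^2$ is $\pi/6$ times the constant term of $E_2^2E_4E_6/\eta^{24}$ \cite{LNSW}, that is, $-48\pi$. Hence
\begin{equation}
\beta=\frac{N'}{N}\,\frac{{\rm Re}\,T}{8\pi}+O(\ln{\rm Re}\,T).
\end{equation}
The naked $C^2$-term does not cancel, and it grows linearly with the size of the plane.

Let us translate this into the coefficients of \cite{CLO}. There the thresholds for constant moduli are parametrised as
\begin{equation}
\beta=-\frac{b-8\sigma_H}{96(4\pi)^2}\,\ell,\qquad
\gamma=-\frac{\sigma_H}{12(4\pi)^2}\,\ell,\qquad
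\ell=\ln\frac{(T+\bar T)|\eta(iT)|^4}{|H(T)|^2}.
\end{equation}
Here $H$ is modular invariant, and $\sigma_H=p+\alpha_H$ is the sum of a massless coefficient $p$ and the non-holomorphic massive coefficient $\alpha_H$. Ramanujan's identities give
\begin{equation}
-\frac{\hat E_2E_4E_6}{\eta^{24}}=264+5\,(j-744)+6\left(q\frac{d}{dq}+\frac{1}{2\pi\tau_2}\right)\frac{E_4E_6}{\eta^{24}} .
\end{equation}
In (\ref{betaorb}), the first term yields $\ln[(T+\bar T)|\eta(iT)|^4]$ \cite{DKL}, with $b=528\,N'/N$. The second yields a term of the type $\ln|H|^2$, and the third a non-harmonic function which lies outside this parametrisation \cite{HM}. The relation $\beta=2\lambda$ holds for the complete function. For the term proportional to $\ell$ it reads
\begin{equation}
b-8\sigma_H=2b,\qquad \sigma_H=-\frac b8,\qquad \alpha_H=-p-\frac b8 .
\end{equation}
Cancellation would have required $\sigma_H=+b/8$. For the third plane of the $Z_4$-orbifold $N'/N=\frac12$, so that $b=264$, in agreement with the count of massless states in \cite{CLO}. The coefficient of the naked $C^2$-term is then $b-8\sigma_H=528$.

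\section{Conclusion}

We computed the moduli dependent 1-loop four-derivative couplings of the dilaton to itself and to the gauge field stress tensor in an arbitrary supersymmetric heterotic vacuum. Both equal $16$ times the gravitational threshold function. This determines all coefficients of the curvature squared superfield Lagrangian that have an on-shell meaning for constant moduli. The coefficient of the naked $C^2$-term is twice the threshold function, so the cancellation contemplated in \cite{CLO} occurs only where that function is constant. Equivalently, in variables without a naked $C^2$-term the Lagrangian contains $\lambda\,[GB+16(\Op_1+\Op_2)]$.

We did not determine the moduli independent constants, which mix with the logarithms from massless loops, nor the separate values of $p$ and $\alpha_H$. We also did not consider operators with derivatives of the moduli, with other matter fields, or with four gauge field strengths. Such operators will in general have to be added to (\ref{result}), but they do not affect the amplitudes from which it was obtained.

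\appendix
\section*{Appendix A}
\setcounter{section}{1}\setcounter{equation}{0}

We derive (\ref{I1}) and (\ref{I2}). Each integral $\lla\,\cdot\,\rra$ is a meromorphic function of six independent variables $s_{ij}$, with poles arising from collisions of points. When $m$ points collide with a complex scale $y$, the measure contains $|y|^{2m-4}d^2y$. After the angular integration, a pole through $s_{ij}=0$ arises only from a term of order $y^{1-m}\bar y^{1-m}$ in the integrand. Now $K'$ is at most of order $y^{-1}$ when three points collide, and of order $y^{-2}$ when four do. Hence only collisions of pairs give poles near the origin. The pole $1/s_{ij}$ is simple, and it occurs only when $\bar P_{ij}$ multiplies $f_{ij}$ or $g_{ij}$. Its residue follows from $\int_z\chi\,|z|^{-2-2s}=-\rho\chi(0)/s+O(1)$, for a smooth function $\chi$ supported near $z=0$.

We need three elementary integrals,
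\begin{align}
\int_z\bar P\,e^{sG}&=s\,\E+O(s^2),\label{A1}\\
\int_zg\,\bar P\,e^{sG}&=\frac{\rho^2}{s}-\rho^2+O(s),\label{A2}\\
\int_z\bar P(z-a)f(z-b)&=-\rho\,\bar f(a-b).\label{A3}
\end{align}
All follow from $\bar P=-\bar\partial\bar f$ by partial integration. The first equals $-s\int_z\bar f^2e^{sG}$, and we use (\ref{fbar}). For the second, call it $I$, the relation $\bar\partial g=-\rho f$ gives
\begin{equation}
I=-\rho\int_zf\bar fe^{sG}-s\int_zg\bar f^2e^{sG}.
\end{equation}
Here $\int_zf\bar fe^{sG}=-(\rho/s)\int_ze^{sG}=-\rho/s+O(s)$. Since $\bar f^2-\bar P$ is bounded, the last integral is $I+O(1)$. Thus $(1+s)I=\rho^2/s+O(s)$, which is (\ref{A2}). The third follows from the distributional identity $\bar\partial f=\pi\delta^2(z)-\rho$ and $\int_z\bar f=0$.

We call $s_{13},s_{14},s_{23},s_{24}$ the mixed variables, and go through the terms of (\ref{Kp}) multiplied by $\bar P_{12}\bar P_{34}$.

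(i) The product $s_{12}\lla g_{12}\bar P_{12}\bar P_{34}\rra$ is holomorphic at the origin. It has no term linear in the mixed variables, because the integral over the relative position of the two pairs then gives $\int_zG=0$. When the mixed variables vanish, it factorises into (\ref{A2}) and (\ref{A1}). It therefore equals $\rho^2\E s_{34}+O(s^2)$. On shell, the terms $g_{12}$ and $g_{34}$ together contribute $2\rho^2\E s_{12}^2$.

(ii) The integrals with $g_{13}$, $g_{14}$, $g_{23}$ or $g_{24}$ are holomorphic at the origin. They vanish when the mixed variables do, since they then contain the factor $\int_zg=0$. They contribute only at order $s^3$.

(iii) The product $s_{12}s_{34}\lla f_{12}f_{34}\bar P_{12}\bar P_{34}\rra$ is holomorphic at the origin. It has no term of order zero in the mixed variables, because $f\bar P$ is odd, and no term of order one, as in (i). Its leading term can thus be read off at $s_{12}=s_{34}=0$. Put $z_1=z_2+a$, $z_3=z_4+b$ and $w=z_2-z_4$. Since $f\bar P\sim1/(z\bar z^2)$, the double residue is $\rho^2$ times the derivative $\bar\partial_a\bar\partial_b$ of the mixed part of $\Pi$ at $a=b=0$, integrated over $w$. With $u=s_{13}+s_{14}+s_{23}+s_{24}$, this is
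\begin{equation}
-\rho^2\int_w\left[s_{13}\bar P+(s_{13}+s_{14})(s_{13}+s_{23})\bar f^2\right]e^{uG}
=\rho^2\E\,(s_{14}s_{23}-s_{13}s_{24})+O(s^3).
\end{equation}
On shell, the contribution to (\ref{I1}) is
\begin{equation}
-\rho^2\E\,\frac{(s_{13}^2-s_{14}^2)^2}{s_{12}^2}=-\rho^2\E\,(s_{13}-s_{14})^2 .
\end{equation}

(iv) The integrals with $f_{13}f_{42}$ and $f_{14}f_{23}$ are holomorphic at the origin. Applying (\ref{A3}) twice gives $-\rho^2\int_z\bar f^2=\rho^2\E$ and $\rho^2\int_z\bar f^2=-\rho^2\E$, respectively. The last integration is a principal value, because small negative $s_{12}$ and $s_{34}$ multiply its leading singularity by a positive power of $|z|$. With the coefficients in (\ref{Kp}), these terms contribute $\rho^2\E\,(s_{13}^2+s_{14}^2-2s_{12}^2)$.

The sum of (i)--(iv) is
\begin{equation}
\rho^2\E\left[2s_{12}^2-(s_{13}-s_{14})^2+s_{13}^2+s_{14}^2-2s_{12}^2\right]=2\rho^2\E\,s_{13}s_{14},
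\end{equation}
which is (\ref{I1}).

For (\ref{I2}), the argument of (i) and (\ref{A2}) give $s_{12}\lla g_{12}\bar P_{12}\rra=\rho^2(1-s_{12})+O(s^2)$. The argument of (iii) gives $s_{12}\lla f_{12}f_{34}\bar P_{12}\rra=O(s^2)$, so this term contributes at order $s^3$. All other integrals are holomorphic at the origin and vanish there, since each contains a factor $\int_zf$ or $\int_zg$. This proves (\ref{I2}).

\section*{Appendix B}
\setcounter{section}{2}\setcounter{equation}{0}

As a check, we integrate out a single neutral massive chiral multiplet $\Phi$ in field theory. This is the toy model of \cite{CLO}, with the dilaton included in $K_0$. The K\"ahler potential is $K_0+{\cal Z}(T,\bar T)|\Phi|^2$ and the superpotential is $\frac12M(T)\Phi^2$. In the Einstein frame the loop contains two minimally coupled real scalars and a Weyl fermion coupled to the K\"ahler connection, with the common mass
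\begin{equation}
m^2=e^{\kappa^2K_0}\,|M|^2/{\cal Z}^2 .
\end{equation}
A constant $T$ enters only through a constant factor in $m^2$. On dimensional grounds, the four-derivative terms depend on this factor only through
\begin{equation}
\L=-\frac{1}{2(4\pi)^2}\,b_4\,\ln m^2 ,
\end{equation}
where $b_4$ is the mass independent part of the heat kernel coefficient. The standard values \cite{Vas}, including the sign for fermions, are
\begin{equation}
b_4^{\rm scalar}=\frac{3C^2-GB}{360}+\frac{\R^2}{72},\qquad
b_4^{\rm Weyl}=\frac{18\,C^2-11\,GB}{720}-\frac13(F^K)^2 .
\end{equation}
Their sum for the multiplet is
\begin{equation}
48\,b_4=2C^2-GB+\tfrac43\R^2-16(F^K)^2 .
\end{equation}
For ${\bf D}=\R/2$ this equals $2\L_W-\L_{GB}+\frac{32}{3}\L_X$, and by (\ref{onshell}) it is equivalent to $GB+16(\Op_1+\Op_2)$. It reproduces (\ref{result}), with
\begin{equation}
\lambda=-\frac{1}{96(4\pi)^2}\left(\ln|M|^2+\kappa^2K_0-2\ln{\cal Z}\right).
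\end{equation}
This is also the normalisation predicted by (\ref{lambda}) for ${\cal I}\sim e^{-2\pi\tau_2m^2}$. The field theory calculation thus confirms both factors of $16$ in (\ref{main}). It also displays the non-holomorphic massive contributions anticipated in \cite{CLO}, which arise from the normalisation of the physical mass.

\end{document}
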